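\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SREV}{SREV}
\DeclareMathOperator{\BREV}{BREV}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}
\title{The Tight Revenue Guarantee for Selling Separately and Bundling Is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact worst-case loss from using the better of separate selling and grand bundling for one additive buyer with independent item values. Recent work places the ratio
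\[
  C=\sup\frac{\OPT}{\max\{\SREV,\BREV\}}
\]
between $2.19$ and $2.5$. The supremum is over any number of items and arbitrary distributions, and no method was known for closing this gap. We prove that $C$ can be computed to any precision. The reason is a compression theorem: every instance can be replaced by one with $2^{\widetilde O(\eps^{-3})}$ finitely supported items in which, up to an error of $\eps$, optimal revenue is no smaller and neither simple format earns more. Exponentially many items are necessary for such a replacement. The theorem preserves identical distributions, so the tight ratios for i.i.d.\ items are computable as well.
\end{abstract}

\section{Introduction}
What is the true price of selling simply? Consider a seller with several items and one additive buyer whose values are independent. The optimal revenue, $\OPT$, may require infinitely many lotteries~\cite{ddt17}. The seller could instead price each item, earning $\SREV$, or price the set of all items, earning $\BREV$. The better of these two rules is always within a constant factor of $\OPT$~\cite{bilw14}. The smallest such factor, which we call $C$, is a basic constant of multi-item pricing. Giannakopoulos and Hahn~\cite{gh26} single out its value as perhaps the most prominent question left open.

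\paragraph{From constant factors to the right constant.}
Hart and Nisan~\cite{hn17} and Li and Yao~\cite{ly13} gave guarantees that deteriorate with the number of items. Babaioff, Immorlica, Lucier, and Weinberg~\cite{bilw14} proved $C\le 6$, and Ma and Simchi-Levi~\cite{msl21} proved $C\le5.2$. In 2026 the bound fell to $3.52$ (Cai et al.~\cite{cai26}), to $1+\pi^2/6$ (Huang~\cite{huang26}), and to $2.5$~\cite{gh26}. The lower bound rose from Rubinstein's $2$~\cite{rub16} to $2.11$~\cite{huang26} and then to $2.19$~\cite{gh26}.

\paragraph{The obstacle.}
Each of these upper bounds passes through a relaxation of $\OPT$ that is not known to be tight, and each lower bound is a particular construction. Enumerating finite instances gives lower bounds that converge to $C$, but it gives no way to tell when to stop. Bad instances use many items and many scales of value, and it was conceivable that arbitrarily large ones keep doing noticeably better. To our knowledge, no algorithm of any running time was known to approximate $C$ to a prescribed precision.

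\paragraph{Our result.}
We show that small instances already come close to the worst case, at an explicit rate. Let $C(k)$ be the worst-case ratio over instances with at most $k$ items, each taking at most $k$ values.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
\emph{For all $k\ge3$,}
\[
   C(k)\le C\le C(k)+O\Bigl(\Bigl(\frac{\log\log k}{\log k}\Bigr)^{1/3}\Bigr),
\]
\emph{and there is an algorithm that, given $\eps>0$, outputs $C$ to within $\eps$.}
\end{quote}
Thus every guarantee with a factor above $C$ can be proved by a finite computation. No regularity or boundedness is assumed. The same conclusions hold for the two tight constants for i.i.d.\ items, that of $\max\{\SREV,\BREV\}$ and that of bundling alone.

We do not find a closed form for $C$, and we do not narrow the interval $[2.19,2.5]$ numerically: the algorithm is far too slow to run. What we obtain is a sequence of finite problems whose values converge to the tight constant with a known error.

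\subsection{Technical Overview}
We replace a given instance by a small one, keeping $\OPT$ from falling and keeping $\SREV$ and $\BREV$ from rising. These requirements conflict. Merging similar items, for example, turns many tiny uncertain values into one predictable value. That value can be sold separately, so $\SREV$ jumps.

\paragraph{Sampling instead of merging.}
We keep the few items with significant revenue and replace all the others by a random sample, with probabilities scaled up. Occasional large values survive this operation, because the sample produces almost the same random configuration of them as the original items did. The difficulty lies in the many tiny values. Their sum may account for most of the revenue, and each is tied to an item on which the seller also screens for large values.

We handle this by fixing one realization of the tiny values and sampling items in proportion to it. After a small change of distribution, this single sampling rule is unbiased both for the configuration of large values and for the worth of the tiny values under every lottery. Each option that the new menu needs depends on only a few sampled items. The remaining ones therefore estimate its worth accurately, and they do so for all options at once.

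\subsection{Further Related Work}
\paragraph{Compressing menus.}
The closest work is that of Lin, Shi, and Xie~\cite{lsx26}, who show that $n+C_\eps$ options earn nearly optimal revenue from $n$ items. We borrow three devices from them: an empty band between low and high values, a slight increase of the low values, and the placement of high values in proportion to realized low values. As they do, we treat very large values through per-item allocation limits, an idea of Kothari et al.~\cite{kms19} that refines the core--tail decomposition~\cite{ly13}. Their theorem shrinks the menu for a fixed instance by grouping items, and their $C_\eps$ is a tower of exponentials. Here the instance must shrink while both simple revenues stay under control. Sampling achieves this with a single exponential. Sparsifying by sampling is a classical technique; see~\cite{lmm03}.

\paragraph{Computing worst-case constants.}
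Raghavendra and Steurer~\cite{rs09} proved an analogous result for the Grothendieck constant, another supremum over instances of unbounded size. Jiang, Ma, and Zhang~\cite{jmz22} express tight prophet inequalities as optimization problems. For two i.i.d.\ items, the exact ratio of separate selling is determined in~\cite{gh26}.

\section{Preliminaries}
An instance $D$ consists of independent values $v_1,\dots,v_n\ge0$. For a nonnegative vector $y$, let $|y|$ be the sum of its coordinates. We use the following notation.
\begin{itemize}
\item $r_j=\sup_z z\Pr(v_j\ge z)$ and $\SREV=\sum_jr_j$. Items with $r_j=0$ are deleted.
\item $V=|v|$, $\BREV=\sup_z z\Pr(V\ge z)$, and $M=\max\{\SREV,\BREV\}$. We assume $0<M<\infty$.
\item A \emph{menu} is a closed set of options $(x,p)\in[0,1]^n\times[0,\infty)$ containing $(0,0)$. The buyer maximizes $v\cdot x-p$, breaking ties toward higher prices and then by a fixed measurable rule. $\OPT$ is the supremum of the expected payment over menus. This equals the optimal revenue of incentive-compatible (IC) and individually rational (IR) mechanisms~\cite{hn17}.
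\item $d(A,B)$ is the least value of $\E|A-B|$ over couplings of the real random variables $A$ and $B$.
\item For a finite measure $\kappa$ on $(0,\infty)$, $\CP(\kappa)$ is the sum of the points of a Poisson process with intensity $\kappa$.
\end{itemize}

We rely on three known revenue bounds. First, $\OPT\le3.52M$~\cite{cai26}; any constant would do. Second, a one-item IC and IR mechanism whose allocation probability is at most $\alpha$ earns at most $\alpha$ times the best posted-price revenue~\cite{mye81}. Third, $\SREV\le2\BREV$ for i.i.d.\ items~\cite{kup16}.

The next lemma is the familiar discounting argument, credited to Nisan in~\cite{chk07}.

\begin{lemma}\label{lem:discount}
Let $U,U'$ be two valuations on a set of priced options, with $|U-U'|\le\gamma$ on every option. If $o$ maximizes $U-p$ and $o'$ maximizes $U'-(1-\eps)p$, then $p(o')\ge p(o)-2\gamma/\eps$.
\end{lemma}
\begin{proof}
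Adding the two optimality inequalities gives $\eps(p(o)-p(o'))\le (U-U')(o)-(U-U')(o')\le2\gamma$.
\end{proof}

\begin{lemma}[Poisson approximation]\label{lem:poisson}
Let $\kappa$ have total mass $\lambda$.
\begin{enumerate}
\item[(a)] $d(\CP(\kappa),\CP(\kappa'))\le\int_0^\infty|\kappa((z,\infty))-\kappa'((z,\infty))|\,dz$.
\item[(b)] If $\lambda\le1$ and $Z$ has law $\kappa+(1-\lambda)\delta_0$, then $d(Z,\CP(\kappa))\le\lambda\int z\,d\kappa$.
\item[(c)] Let $\kappa$ be a measure on any finite set. Suppose each of $N\ge\lambda$ independent trials produces the point $w$ with probability $\kappa(w)/N$, and otherwise produces nothing. The resulting multiset is within total variation distance $\lambda^2/N$ of a Poisson process with intensity $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), map one unit-rate Poisson process on $(0,\infty)$ through the generalized inverses of the two tail functions. The expected difference of the sums is at most the area between the inverses, which is the area between the tails.

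For (b), the monotone coupling of a Bernoulli and a Poisson variable of mean $\lambda$ has expected absolute difference $2(\lambda-1+e^{-\lambda})\le\lambda^2$. Use the same independent jumps, of law $\kappa/\lambda$, for both. Part (c) follows by applying this coupling to each trial.
\end{proof}

\section{Proof Overview}
The main work is the following theorem.

\begin{theorem}[Compression]\label{thm:compress}
For $0<\eps<1/2$ there is $N(\eps)=2^{O(\eps^{-3}\log(1/\eps))}$ with the following property. For every instance $D$ there is an instance $D'$ with at most $N(\eps)$ items, each taking at most $N(\eps)$ values, such that, with $M=M(D)$,
\begin{align*}
\OPT(D')&\ge\OPT(D)-\eps M,\\
\SREV(D')&\le\SREV(D)+\eps M,\\
\BREV(D')&\le\BREV(D)+\eps M.
\end{align*}
If $D$ is i.i.d., so is $D'$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item \textbf{Bounded prices (Lemma~\ref{lem:tail}).} Optimal revenue is at most that of a menu with bounded prices, plus a sum of one-item terms for very large values.
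\item \textbf{Fixed low values (Lemmas~\ref{lem:couple} and~\ref{lem:freeze}).} We perturb the instance so that medium values arrive at rates proportional to the low values. We then fix one typical realization of the low values.
\item \textbf{Sampling (Section~\ref{sec:sample}).} A bounded number of sampled items reproduces the revenue of the menu and raises neither simple revenue by much.
\item \textbf{Restoring large values (Lemma~\ref{lem:restore}).} One additional atom per item recovers the one-item terms of Step 1.
\end{enumerate}

Throughout the proof we scale values so that $M=1$. We take $\eps=1/h$ for an integer $h$ and prove the theorem with errors $O(\eps)$; rescaling $\eps$ then gives the statement. All hidden constants are absolute, and $h$ is assumed to exceed an absolute constant. Set
\[
  \Lambda=128h^3,\qquad T=\Lambda^h,\qquad \xi=T^{-10},\qquad
  \tau_j=\sup_{z\ge h}z\Pr(v_j\ge z)\le r_j .
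\]

\section{Setting Aside Large Values}
We first show that the value left after removing the favorite item has a light tail.

\begin{lemma}\label{lem:second}
Let $W=V-\max_jv_j$. For $z>0$, $\Pr(W>z)\le4/z^2$, and hence $\E[W\mathbf1\{W>z\}]\le8/z$.
\end{lemma}
\begin{proof}
If $W>z$, let $i$ be the first index with $v_1+\dots+v_i\ge z/2$. This partial sum is less than $z/2+\max_jv_j$, so $v_{i+1}+\dots+v_n>z/2$. The latter event is independent of the event that $i$ is the first such index. Summing over $i$ gives $\Pr(W>z)\le\Pr(V\ge z/2)^2\le4/z^2$. Integration gives the second bound.
\end{proof}

\begin{lemma}[Bounded prices]\label{lem:tail}
There are $P\in[1,T/\Lambda]$ and a menu $\cM_0$ with prices at most $P$ such that its payment function $p_0$ and its limits $a_j=\max_{(x,p)\in\cM_0}x_j$ satisfy
\[
   \E p_0(v)+\sum_j(1-a_j)\tau_j\ge\OPT-O(\eps).
\]
\end{lemma}
\begin{proof}
Take a menu with payment function $p$ and revenue at least $\OPT-\eps$. Payments in one of the $h$ intervals $(\Lambda^i,\Lambda^{i+1}]$, $0\le i<h$, contribute at most $3.52\eps$. Call that interval $(P,Q]$, and let $\cM_0$ consist of the options priced at most $P$. A buyer who chose one of them pays the same amount in $\cM_0$. It remains to bound $\E[p\mathbf1\{p>Q\}]$. Let $A_j$ be the event $v_j\ge h(P+V-v_j)$.

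\paragraph{No dominant item.}
Suppose $p>Q$ and no $A_j$ occurs. Then $V\ge p>Q\ge2hP$. Applying the failure of $A_j$ to the favorite item gives $V<hP+(h+1)W$. Hence $V<4hW$, and $W>Q/(4h)$. By Lemma~\ref{lem:second}, this case contributes at most $128h^2/Q\le\eps$.

\paragraph{Item $j$ is dominant.}
Fix the other values, let $w$ be their sum, and put $t=h(P+w)\ge h$. When $v_j=z$, let $y(z)$ be the probability of receiving item $j$, let $u(z)$ be the utility, and let $\pi(z)=zy(z)-u(z)$. Then $(y,\pi)$ is an IC one-item mechanism, so $y$ is nondecreasing. Also $p\le\pi(z)+w$. From $a_jt-P\le u(t)\le ty(t)+w$ we get
\[
   y(t)\ge a_j-\eps,\qquad \pi(t)\le t(y(t)-a_j)+P .
\]
Give a type $z\ge t$ the option $(y(z)-y(t),\pi(z)-\pi(t))$, and give lower types nothing. This is IC and IR, with allocation at most $1-y(t)$. The best posted-price revenue from the value $v_j\mathbf1\{v_j\ge t\}$ is at most $\tau_j$, and $\Pr(v_j\ge t)\le\tau_j/t$. Therefore
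\begin{align*}
 \E_{v_j}[p\,\mathbf1\{v_j\ge t\}]
 &\le\tau_j(1-y(t))+\bigl(t(y(t)-a_j)^++P+w\bigr)\tau_j/t\\
 &\le\tau_j(1-a_j+2\eps).
\end{align*}
Average over the other values and sum over $j$, using $\sum_j\tau_j\le1$.
\end{proof}

The one-item terms can be realized by rare values, as in~\cite[Example 27]{hn17} and~\cite{rub16}.

\begin{lemma}[Restoring large values]\label{lem:restore}
Let $D^\circ$ have $k$ finitely supported items with one-item revenues $r_i^\circ$. Suppose a finite menu earns $R^\circ$ on $D^\circ$ and has $x_i\le\alpha_i\le1$ in every option. Let $\rho_1,\dots,\rho_k\ge0$. Form $D_H$ by independently replacing each value $i$ with $H_i$, with probability $\rho_i/H_i$. Here either $H_i=H^i$ for all $i$, or $H_i=H$ for all $i$. As $H\to\infty$,
\begin{align*}
 \OPT(D_H)&\ge R^\circ+\textstyle\sum_i(1-\alpha_i)\rho_i-o(1),\\
 \SREV(D_H)&\le\textstyle\sum_i\max\{r_i^\circ,\rho_i\}+o(1),\\
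 \BREV(D_H)&\le\max\{\BREV(D^\circ),\rho^*\}+o(1),
\end{align*}
where $\rho^*=\max_i\rho_i$ in the first case and $\rho^*=\sum_i\rho_i$ in the second.
\end{lemma}
\begin{proof}
Let $B$ exceed every total value in $D^\circ$. For each $i$ with $\alpha_i<1$, add an option that sells item $i$ alone at price $(1-\alpha_i)H_i-B$. For large $H$, a buyer with no replaced value ignores the new options. A buyer whose only replaced value is $i$ gets utility $\alpha_iH_i+B$ from the new option for $i$, and less from every other option. That event has probability $(1-o(1))\rho_i/H_i$, which proves the first bound.

In either simple format, prices at most $B$ earn at most $o(1)$ more than in $D^\circ$. A higher price on item $i$ earns at most $\rho_i$, which proves the second bound.

Now take a bundle price $z>B$. If $H_i=H^i$, let $i$ be least with $z\le B+\sum_{l\le i}H^l$; if there is no such $i$, nothing is sold. A sale requires a replacement at some $l\ge i$. The revenue is thus at most $(B+\sum_{l\le i}H^l)\sum_{l\ge i}\rho_l/H^l=\rho_i+o(1)$. If $H_i=H$, a price up to $B+H$ requires one replacement and earns at most $\sum_i\rho_i+o(1)$. A higher price requires two and earns $o(1)$.
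\end{proof}

\section{Fixing the Low Values}
The sum $\sum_j\min\{v_j,1\}$ has variance at most $\sum_j\int_0^12z\,(r_j/z)\,dz\le2$. If its mean exceeded $4$, Chebyshev's inequality would show that the bundle price $2$ earns more than $1$. Hence
\begin{equation}\label{eq:mean}
 \sum_j\E\min\{v_j,1\}\le4,\qquad \sum_j\E\min\{v_j,T\}\le4+\ln T .
\end{equation}
So one of the $h^2$ intervals $(\xi^{4i+4},\xi^{4i}]$, $0\le i<h^2$, carries little value. Call it $(\delta,\Delta]$, so that
\[
  \delta=\xi^4\Delta,\qquad \sum_j\E[v_j\mathbf1\{\delta<v_j\le\Delta\}]\le4\eps^2 .
\]
Put $\theta=\xi\Delta$. Both $1/\theta$ and $\Delta/\theta$ are integers, and $\ln(1/\theta)=O(h^3\log h)$.

\paragraph{Medium values.}
If $\Delta<v_j\le T$, let $Z_j$ be $v_j$ rounded down to a multiple of $\theta$. Otherwise let $Z_j=0$. Let $\kappa_j$ be the law of $Z_j$ restricted to positive values, and let $q_j$ be its mass. Then
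\begin{equation}\label{eq:K}
  q_j\le r_j/\Delta,\qquad K_j(z)\coloneqq\kappa_j((z,\infty))\le r_j/\max\{z,\Delta\}.
\end{equation}

\paragraph{Low values.}
Call item $j$ \emph{major} if $r_j>\xi^3\Delta$ and \emph{minor} otherwise. Let $\cL$ and $\cS$ be the sets of major and minor items, so $|\cL|\le1/(\xi^3\Delta)\le\theta^{-3}$. Set $L_j=0$ on $\cL$. On $\cS$, set
\[
  L_j=v_j\mathbf1\{v_j\le\delta\}+\xi r_j,\qquad \mu_j=\E L_j .
\]
Then $0<L_j\le2\delta$, $\mu_j\ge\xi r_j$, and $\mu\coloneqq\sum_{\cS}\mu_j\le5$.

\paragraph{The perturbed values.}
Define $\hat v$, with independent coordinates, as follows. For $j\in\cL$, let $\hat v_j=Z_j$. For $j\in\cS$, draw $L_j$, and then add to it a draw from $\CP((L_j/\mu_j)\kappa_j)$. Let $\cM_1$ be $\cM_0$ with all prices multiplied by $1-\eps$, and let $p_1$ be its payment function.

\begin{lemma}\label{lem:couple}
We have $\E p_1(\hat v)\ge\E p_0(v)-O(\eps)$. Moreover, there is a coupling with $\E(|\hat v|-V)^+\le2\xi$.
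\end{lemma}
\begin{proof}
Let $\tilde v_j=v_j\mathbf1\{v_j\le T\}$. Passing from $\tilde v$ to $L+Z$ makes four changes. In expected $\ell_1$ distance, removing the band costs at most $4\eps^2$, and rounding costs at most $\theta\sum_jq_j\le\xi$. Removing the low values of major items costs at most $\delta|\cL|\le\xi$, and adding the terms $\xi r_j$ costs at most $\xi$. Only the last change raises values, so $|L+Z|\le V+\xi$.

Fix $j\in\cS$. Let $L_j'$ have the law of $L_j$. Given $L_j'$, let $Z_j'=z>0$ with probability $L_j'\kappa_j(z)/\mu_j$, and let $Z'_j=0$ otherwise. This is well defined because
\[
   L_j'q_j/\mu_j\le2\delta/(\xi\Delta)=2\xi^3 .
\]
The variables $Z_j'$ and $Z_j$ have the same law. The law of $L_j$ on $\{Z_j=0\}$ and the law of $L_j'$ on $\{Z_j'=0\}$ are measures of mass $1-q_j$, and both are dominated by the law of $L_j$. Their common part therefore has mass at least $1-2q_j$. So we can couple with $Z_j'=Z_j$ always and with $L_j'\ne L_j$ with probability at most $2q_j$. Summed over $j$, this costs at most $4\delta/\Delta=4\xi^4$.

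Finally, conditional on $L_j'$, replace $Z_j'$ by its compound Poisson version. By Lemma~\ref{lem:poisson}(b) and~\eqref{eq:mean}, the total cost is at most $2\xi^3(4+\ln T)$. We have now produced $\hat v$ with $\E\|\hat v-(L+Z)\|_1\le\xi$. This gives the second claim, and also $\E\|\hat v-\tilde v\|_1\le5\eps^2$.

Except with probability $1/T$, we have $\tilde v=v$. In that case Lemma~\ref{lem:discount} gives
\[
   p_1(\hat v)\ge(1-\eps)\bigl(p_0(v)-2\|\hat v-\tilde v\|_1/\eps\bigr).
\]
The exceptional event costs at most $P/T\le\eps$, and $\E p_0(v)\le3.52$. The first claim follows.
\end{proof}

Let $\cG$ consist of the three vectors $(r_j)$, $(\tau_j)$, and $((1-a_j)\tau_j)$. For a realization $\ell$ of $L$, write $\omega_j=\ell_j/\mu_j$ and define
\[
 \mathrm{err}(\ell)=\bigl||\ell|-\mu\bigr|
   +\sum_{g\in\cG}\Bigl|\sum_{j\in\cS}(\omega_j-1)g_j\Bigr|
   +\int_0^T\Bigl|\sum_{j\in\cS}(\omega_j-1)K_j(z)\Bigr|\,dz .
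\]

\begin{lemma}\label{lem:freeze}
We have $\E\,\mathrm{err}(L)\le\xi$. Some realization $\ell$ satisfies both $\mathrm{err}(\ell)\le\sqrt\xi$ and
\[
   \E[p_1(\hat v)\mid L=\ell]\ge\E p_1(\hat v)-\eps .
\]
\end{lemma}
\begin{proof}
Since $\Var L_j\le2\delta\mu_j$, every $g$ with $0\le g_j\le r_j$ satisfies
\[
  \Var\Bigl(\sum_{\cS}L_jg_j/\mu_j\Bigr)\le2\delta\sum_{\cS}r_j^2/\mu_j\le2\delta/\xi=2\xi^3\Delta .
\]
Also $\Var|L|\le10\delta\le2\xi^3\Delta$. By~\eqref{eq:K}, the displayed bound applies to $g_j=K_j(z)\max\{z,\Delta\}$. As $\int_0^Tdz/\max\{z,\Delta\}=1+\ln(T/\Delta)$, we obtain
\[
  \E\,\mathrm{err}(L)\le\sqrt{2\xi^3\Delta}\,\bigl(5+\ln(T/\Delta)\bigr)\le\xi ,
\]
where we used $\sqrt\Delta\ln(1/\Delta)\le1$. Thus $\mathrm{err}(L)>\sqrt\xi$ with probability at most $\sqrt\xi$. That event contributes at most $P\sqrt\xi\le\eps$ to $\E p_1(\hat v)$, so a suitable $\ell$ exists outside it.
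\end{proof}

From now on $\ell$ is fixed. Note that $|\ell|\le6$.

\section{Sampling the Items}\label{sec:sample}
Let $N=\theta^{-10}$. Draw $J_1,\dots,J_N\in\cS$ independently, with $\Pr(J_i=j)=\ell_j/|\ell|$. If $\cS$ is empty, omit the sampled items and all terms involving them. Put $c_j=|\ell|/(N\mu_j)$. Then
\begin{equation}\label{eq:unbiased}
   c_jr_j\le\frac6{N\xi},\qquad
   \E_J\sum_{i=1}^Nc_{J_i}g_{J_i}=\sum_{j\in\cS}\omega_jg_j\quad\text{for every }g .
\end{equation}

\paragraph{The new instance.}
Let $Y$ equal $2^s/h$ with probability $2^{-s}$ for $s=1,\dots,h$, and equal $0$ otherwise. It has mean $1$, but its best posted-price revenue is at most $2\eps$. Given $J$, the instance $D^\circ$ has the following independent items.
\begin{itemize}
\item Each major item $j$ has value $Z_j$. We set $\alpha_j=a_j$ and $\rho_j=\tau_j$.
\item Each sampled item $i$ has value $(|\ell|/N)Y_i+Z_i^\circ$. Here $Y_i$ is a copy of $Y$. Independently, $Z_i^\circ=z>0$ with probability $c_{J_i}\kappa_{J_i}(z)$, and $Z_i^\circ=0$ otherwise. We set $\alpha_i=a_{J_i}$ and $\rho_i=c_{J_i}\tau_{J_i}$.
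\end{itemize}
By~\eqref{eq:K} and~\eqref{eq:unbiased}, $\Pr(Z_i^\circ>0)\le6/(N\theta)<1$. Since $2^h\le T\le1/\theta$, the low part $(|\ell|/N)Y_i$ is at most $\iota\coloneqq1/(N\theta)=\theta^9$.

\paragraph{The new menu.}
A \emph{pattern} $\sigma$ assigns a multiple of $\theta$ in $[0,T]$ to each item of $D^\circ$, with at most $\theta^{-3}$ sampled items receiving a positive value. Let $I(\sigma)$ be the set of those sampled items. The pattern defines a vector of values for the original items,
\[
   y(\sigma)=\sum_{j\in\cL}\sigma_je_j+\sum_{i\in I(\sigma)}\sigma_ie_{J_i}.
\]
Let $(x^\sigma,p^\sigma)$ be the option that the type $\ell+y(\sigma)$ chooses from $\cM_1$. The menu $\cM^\circ$ contains $(0,0)$ and one option for each pattern. That option costs $(1-\eps)p^\sigma$. It delivers major item $j$ with probability $x_j^\sigma$ and sampled item $i$ with probability $x^\sigma_{J_i}$. All options respect the limits $\alpha$. Let $R^\circ(J)$ be the revenue of $\cM^\circ$ on $D^\circ$.

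\begin{lemma}[Revenue of the menu]\label{lem:menu}
$\E_JR^\circ(J)\ge(1-\eps)\,\E[p_1(\hat v)\mid L=\ell]-O(\eps)$.
\end{lemma}
\begin{proof}
We draw $J$ and the values of $D^\circ$ together.

\paragraph{Medium values have nearly the right law.}
Index $i$ produces the pair $(J_i,Z_i^\circ)=(j,z)$, for $z>0$, with probability $\omega_j\kappa_j(z)/N$. The total intensity is $\sum_{\cS}\omega_jq_j\le|\ell|/\theta\le6/\theta$. Let $y=\sum_{\cL}Z_je_j+\sum_iZ_i^\circ e_{J_i}$. By Lemma~\ref{lem:poisson}(c), $\ell+y$ is within total variation distance $36\theta^8$ of $\hat v$ conditioned on $L=\ell$. By Markov's inequality, the realized medium values form a pattern except with probability $6\theta^2$.

\paragraph{Low values are accurate for all options.}
Fix a pattern $\sigma$, and condition on $(J_i)_{i\in I(\sigma)}$. This determines $x^\sigma$. For $i\notin I(\sigma)$, the variables $(|\ell|/N)Y_ix^\sigma_{J_i}$ are independent, lie in $[0,\iota]$, and have mean $\ell\cdot x^\sigma/N$. By Hoeffding's inequality, their sum is within $\theta$ of its mean except with probability $2\exp(-2\theta^{-6})$. The indices in $I(\sigma)$ account for an error of at most $\theta^{-3}\iota\le\theta$. The number of patterns is at most
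\[
   (1+\theta^{-2})^{\theta^{-3}}(1+N\theta^{-2})^{\theta^{-3}}\le\exp(\theta^{-4}).
\]
Hence, except with probability $\theta$,
\begin{equation}\label{eq:uniform}
  \Bigl|\frac{|\ell|}N\sum_{i=1}^NY_ix^\sigma_{J_i}-\ell\cdot x^\sigma\Bigr|\le2\theta
  \qquad\text{for all patterns }\sigma .
\end{equation}

\paragraph{Comparing choices.}
Suppose that~\eqref{eq:uniform} holds and that the realized medium values form a pattern $\sigma_0$. For every $\sigma$, the new buyer's value for option $\sigma$ is within $2\theta$ of $(\ell+y)\cdot x^\sigma$. At the prices $p^\sigma$, the type $\ell+y$ finds option $\sigma_0$ optimal. By Lemma~\ref{lem:discount}, the new buyer pays at least $(1-\eps)(p_1(\ell+y)-4\theta/\eps)$. All the exceptional events together cost $O(P\theta)=O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:choose}
There is a realization of $J$ with $R^\circ(J)\ge\E_JR^\circ(J)-\eps$ and
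\begin{equation}\label{eq:good}
 \sum_{g\in\cG}\Bigl|\sum_ic_{J_i}g_{J_i}-\sum_{\cS}g_j\Bigr|
 +\int_0^T\Bigl|\sum_ic_{J_i}K_{J_i}(z)-\sum_{\cS}K_j(z)\Bigr|\,dz\le2\sqrt\xi .
\end{equation}
\end{lemma}
\begin{proof}
Consider the left side of~\eqref{eq:good} with the sums over $\cS$ weighted by $\omega_j$. By~\eqref{eq:K} and~\eqref{eq:unbiased}, its expectation is at most
\[
   \frac{6}{\xi\sqrt N}\bigl(4+\ln(T/\Delta)\bigr)\le\xi .
\]
It therefore exceeds $\sqrt\xi$ with probability at most $\sqrt\xi$. This event contributes at most $P\sqrt\xi\le\eps$ to $\E_JR^\circ(J)$. Outside it,~\eqref{eq:good} follows from $\mathrm{err}(\ell)\le\sqrt\xi$.
\end{proof}

Fix this $J$. It remains to control the two simple formats.

\begin{lemma}[Separate selling]\label{lem:srev}
Summing over all items of $D^\circ$, we have $\sum_i\max\{r_i^\circ,\rho_i\}\le\SREV(D)+O(\eps)$.
\end{lemma}
\begin{proof}
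A major item $j$ contributes at most $r_j$. For a sampled item $i$, put $\hat r_i=c_{J_i}r_{J_i}\ge\rho_i$. For $z>0$ we have $\Pr(Z_i^\circ\ge z)\le\hat r_i/\max\{z,\Delta\}$. A price $z>\iota$ sells only if $Z_i^\circ\ge z-\iota$, so it earns at most $(1+\iota/\Delta)\hat r_i$. A price $z\le\iota$ earns at most $2\eps|\ell|/N+\iota\hat r_i/\Delta$. Sum over $i$ and apply~\eqref{eq:good} with $g=r$.
\end{proof}

\begin{lemma}[Bundling]\label{lem:brev}
$\BREV(D^\circ)\le\BREV(D)+O(\eps)$.
\end{lemma}
\begin{proof}
Let $V^\circ$ be the total value in $D^\circ$. With independent summands, define
\[
   V^*=\mu+\sum_{\cL}Z_j+\CP\Bigl(\sum_{\cS}\kappa_j\Bigr).
\]
Conditioning on $L$ and using Lemma~\ref{lem:poisson}(a) gives $d(|\hat v|,V^*)\le\E\,\mathrm{err}(L)\le\xi$.

We next compare $V^\circ$ with $V^*$. The sum of the low parts in $V^\circ$ differs from $\mu$ by at most $\sqrt\xi+\iota\sqrt N$ in expectation. By Lemma~\ref{lem:poisson}(b), replacing all the $Z_i^\circ$ by compound Poisson variables costs at most $N(6/(N\theta))^2T\le\theta$. By Lemma~\ref{lem:poisson}(a) and~\eqref{eq:good}, changing their total intensity to $\sum_{\cS}\kappa_j$ costs at most $2\sqrt\xi$. Thus $d(V^\circ,V^*)\le4\sqrt\xi$.

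Gluing these couplings to the one in Lemma~\ref{lem:couple} gives $\E(V^\circ-V)^+\le5\sqrt\xi$. For a price $z\le T^3$, it follows that
\[
  z\Pr(V^\circ\ge z)\le z\Pr(V\ge z-\eps)+5z\sqrt\xi/\eps\le\BREV(D)+2\eps .
\]
For higher prices we use a second moment. Every item of $D^\circ$ is worth at most $T+1$, and $\SREV(D^\circ)\le2$. Hence $\Var V^\circ\le4(T+1)$. By~\eqref{eq:mean}, $\E V^\circ\le\E V^*+1\le T$. So $\E[(V^\circ)^2]\le2T^2$, and a price $z>T^3$ earns at most $2T^2/z\le\eps$.
\end{proof}

\section{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Apply Lemma~\ref{lem:restore} to $D^\circ$, $\cM^\circ$, $\alpha$, and $\rho$. Use $H_i=H$ if $D$ is i.i.d., and $H_i=H^i$ otherwise. Let $D'=D_H$ for a sufficiently large $H$.

Lemmas~\ref{lem:couple}, \ref{lem:freeze}, \ref{lem:menu}, and~\ref{lem:choose} give $R^\circ\ge\E p_0(v)-O(\eps)$. By~\eqref{eq:good},
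\[
   \sum_i(1-\alpha_i)\rho_i\ge\sum_j(1-a_j)\tau_j-2\sqrt\xi .
\]
Lemma~\ref{lem:tail} now yields $\OPT(D')\ge\OPT(D)-O(\eps)$. The bound on $\SREV(D')$ follows from Lemma~\ref{lem:srev}.

By Lemma~\ref{lem:brev}, the bound on $\BREV(D')$ follows once we show $\rho^*\le\BREV(D)+O(\eps)$. In the general case, a major item has $\rho_j\le r_j\le\BREV(D)$, and a sampled item has $\rho_i\le6/(N\xi)\le\eps$. In the i.i.d.\ case, $\rho^*\le n\tau_1+2\sqrt\xi$ by~\eqref{eq:good}. For $z\ge h$, put $K=n\Pr(v_1\ge z)$, so that $K\le1/z\le\eps$. Then
\[
   \BREV(D)\ge z(1-e^{-K})\ge zK(1-K)\ge zK-\eps .
\]
Taking the supremum over $z$ gives $n\tau_1\le\BREV(D)+\eps$.

If $D$ is i.i.d., its items are all major or all minor, and they share the same $\kappa_j$, $\tau_j$, and (when minor) $c_j$. So $D'$ is i.i.d. Finally, $D'$ has at most $2N$ items, each with at most $(h+1)(\theta^{-2}+1)+1\le N$ values, and $\ln N=O(h^3\log h)$.
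\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any one of the following three constants:
\[
  \sup_D\frac{\OPT}{\max\{\SREV,\BREV\}},\qquad
  \sup_{D\ \mathrm{i.i.d.}}\frac{\OPT}{\max\{\SREV,\BREV\}},\qquad
  \sup_{D\ \mathrm{i.i.d.}}\frac{\OPT}{\BREV}.
\]
Let $\Gamma(k)$ be the same supremum restricted to instances with at most $k$ items, each taking at most $k$ values. Then for $k\ge3$,
\[
  \Gamma(k)\le\Gamma\le\Gamma(k)+O\bigl((\log\log k/\log k)^{1/3}\bigr).
\]
Moreover, there is an algorithm that, given a rational $\eps>0$, outputs a rational number within $\eps$ of $\Gamma$.
\end{theorem}
\begin{proof}
In each case the denominator is at least $M/2$ and the numerator is at most $3.52M$. Theorem~\ref{thm:compress} therefore gives $\Gamma(N(\eps))\ge\Gamma-O(\eps)$. Solving $N(\eps)\le k$ for $\eps$ gives the rate.

For rational $q$, the assertion $\Gamma(k)>q$ is a first-order sentence over the real numbers. Its variables are the values and probabilities of the items, together with an allocation and a nonnegative payment for each of at most $k^k$ types. The IC and IR constraints, the i.i.d.\ condition, and the expected revenue are all polynomial in these variables. Each $r_j$ is a maximum over $k$ prices, and $\BREV$ is a maximum over $k^k$ prices. The sale probability at each price is polynomial once the finitely many comparisons of values with that price are specified.

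By Tarski's theorem~\cite{tar51}, the sentence is decidable. The algorithm chooses $k$ so that the error term is at most $\eps/2$, and then finds $\Gamma(k)$ to within $\eps/2$ by binary search.
\end{proof}

The same argument computes $\sup_D\OPT/(a\SREV+b\BREV)$ for any rational $a,b>0$. We close by showing that the size in Theorem~\ref{thm:compress} is optimal up to the polynomial in the exponent.

\begin{proposition}
Any function $N(\eps)$ for which the conclusion of Theorem~\ref{thm:compress} holds satisfies $N(\eps)\ge2^{\Omega(1/\eps)}$ as $\eps\to0$.
\end{proposition}
\begin{proof}
Take $n$ independent copies of $Y/n$, with $Y$ as in Section~\ref{sec:sample} and $h\ge2/\eps$. The expected total value is $1$, so $M\le1$. Also $\SREV\le\eps$. For large $n$, the law of large numbers gives $\OPT\ge\BREV\ge1-\eps$. A compressed instance must therefore have $\OPT\ge1-2\eps$ and $\SREV\le2\eps$. Every instance with $k$ independent items satisfies $\OPT\le(\ln k+3)\SREV$~\cite{bilw14}. Hence $\ln k\ge1/(2\eps)-4$.
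\end{proof}

\end{document}
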